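\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\dem}{\noindent{\bf Proof : }}
\newcommand{\findem}{\hfill$\square$\medskip}

\title{Bilinear Hilbert transforms with varying slopes and the trilinear cone multiplier on $\R$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_\beta(f,g)(x)=\pv\int f(x-t)g(x-\beta t)\,dt/t$. These operators are known to be bounded uniformly in the slope $\beta$. We prove that they have no maximal estimate. For every sequence of slopes tending to $1$, and for geometric sequences tending to $0$ or $\infty$, there are continuous integrable functions $f,g$ such that
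$$\sup_k|H_{\beta_k}(f,g)|=\infty\quad\text{almost everywhere.}$$
We also construct a $C^\infty$ function $u$ for which the transform with variable slope $u(x)$ satisfies no $L^p$ estimate, so that the bilinear analogue of Stein's vector field conjecture is false. Finally, the same construction shows that the characteristic function of the light cone of $\R^3$ is not a trilinear Fourier multiplier on the line, for any H\"older exponents.
\end{abstract}

\tableofcontents

\bigskip

We begin with the linear theory of singular integrals whose direction may vary. For a unit vector $v\in\R^2$, put $H_vF(x):=\pv\int F(x-tv)\,dt/t$. The norm of $H_v$ on $L^p(\R^2)$ does not depend on $v$. Yet no infinite family of these operators has a bounded maximal function, by a theorem of G.~Karagulyan \cite{K} (see \cite{LMP} for other exponents and \cite{DPP} for a survey).

\begin{thm}\label{thm:K}
For every finite set $V$ of directions, the norm of $F\mapsto\max_{v\in V}|H_vF|$ on $L^2(\R^2)$ is at least $c\sqrt{\log\#V}$, where $c>0$ is absolute.
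\end{thm}

\mb Boundedness returns when the direction depends regularly on the point. This was conjectured by E.~Stein and recently proved in \cite{O1}.

\begin{thm}\label{thm:S}
There is $c>0$ such that, for every Lipschitz unit vector field $v$ in the plane, the operator $F\mapsto\pv\int_{|t|<c/\|v\|_{\rm Lip}}F(x-tv(x))\,dt/t$ is bounded on $L^2(\R^2)$.
\end{thm}

\mb Our subject is the bilinear counterpart of these statements. The bilinear Hilbert transform of slope $\beta$ is
$$H_\beta(f,g)(x):=\pv\int_\R f(x-t)g(x-\beta t)\frac{dt}{t}.$$
It is the trace on the diagonal of a directional Hilbert transform of $f\otimes g$, so neither theorem applies to it. The slopes $0$, $1$ and $\infty$ are degenerate: they give $gHf$, $H(fg)$ and $fHg$, where $H$ is the Hilbert transform. For the other slopes, M.~Lacey and C.~Thiele \cite{LT1,LT2} proved estimates $L^p\times L^q\to L^r$, in particular for $(p,q,r)=(3,3,3/2)$. C.~Thiele \cite{Th}, L.~Grafakos and X.~Li \cite{GL1,Li} obtained constants which stay bounded as the slope degenerates. After further work of G.~Uraltsev and M.~Warchalski \cite{UW}, the sharp dependence on the slope was found by N.~Alves and L.~Grafakos \cite{AG}.

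\mb In all these results the slope is fixed. V.~Lie \cite{Lie} proposed to study the operators $\pv\int f(x-t)g(x+\gamma(x,t))\,dt/t$ along variable curves. C.~Benea, F.~Bernicot, V.~Lie and M.~Vitturi \cite{BBLV} single out as an open problem the case $\gamma(x,t)=\sum_{j=1}^da_j(x)t^j$ with measurable coefficients, and observe that it contains the uniform bounds. Variable curves are also the subject of the recent preprint \cite{GP}; we have not been able to make a detailed comparison with it, and we use nothing from it. In degree one the problem reads as follows.

\mb{\bf Question :} Do the uniform bounds for $H_\beta$ remain true when $\beta$ depends on $x$? Is it enough that $\beta$ takes its values in a sparse sequence, or that it is a smooth function of $x$?

\mb The answer is negative each time. Throughout, the exponents are arbitrary numbers in $(0,\infty]$ related by H\"older's condition, and $L^{\infty,\infty}$ means $L^\infty$. We write $X:=C_0(\R)\cap L^1(\R)$, with the norm $\|f\|_\infty+\|f\|_1$.

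\begin{thm}\label{thm:main}
Let $(\beta_k)$ be a sequence in $\R\setminus\{0,1\}$. Assume that either
\begin{enumerate}
\item[(a)] $\beta_k\to1$, or
\item[(b)] $|\beta_k|$ tends to $0$ or to $\infty$, and the ratios $\beta_{k+1}/\beta_k$ lie in a compact subset of $(0,\infty)$.
\end{enumerate}
Then the pairs $(f,g)$ such that $\sup_k|H_{\beta_k}(f,g)|=\infty$ almost everywhere form a dense $G_\delta$ subset of $X\times X$. The maximal operator is unbounded from $L^p\times L^q$ to $L^{r,\infty}$ for all exponents. Moreover, for large $N$, the norm of $\max_{1\le k\le N}|H_{1+2^{-k}}|$ between these spaces is at least $c_{p,q}\log N$.
\end{thm}

\begin{thm}\label{thm:smooth}
Let $K\in\mathbb N$ and $\delta>0$. There is $u\in C^\infty(\R)$, with $u-1$ supported in $[0,1]$ and $\|u-1\|_{C^K}\le\delta$, such that for every $t_0>0$ the operator
$$(f,g)\mapsto\pv\int_{|t|<t_0}f(x-t)\,g(x-u(x)t)\frac{dt}{t}$$
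is unbounded from $L^p\times L^q$ to $L^{r,\infty}$ for all exponents.
\end{thm}

\begin{rem}
There is no condition on the speed of convergence in (a). Thus the conclusion of Theorem \ref{thm:K} has a bilinear analogue for every set of slopes accumulating at $1$, while Theorem \ref{thm:S} has none.
\end{rem}

\begin{rem}
For bounded functions, the rate $\log N$ is correct up to its power. By \cite[Theorem 1.1]{AG}, the norm of $H_\beta$ from $L^{2r}\times L^{2r}$ to $L^r$ is $O(r^M)$ for $r\ge2$, uniformly in $\beta$, with $M$ absolute. Take $r=\log N$. If $|f|,|g|\le{\bf 1}_{[0,1]}$, the maximum over any $N$ slopes then has norm $O((\log N)^M)$ in $L^1([0,1])$.
\end{rem}

\mb Our construction also applies to translation invariant operators. With $e(x):=e^{2\pi ix}$, a bounded symbol $m$ on $\R^k$ defines the $k$-linear multiplier
$$T_m(f_1,\dots,f_k)(x):=\int_{\R^k}m(\xi)\prod_{j=1}^k\widehat{f_j}(\xi_j)e(x\xi_j)\,d\xi .$$
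For functions of several variables, curvature is an obstruction to boundedness: see C.~Fefferman \cite{F}, and \cite{DG,Ga} for the bilinear case. On the line, by contrast, the disc is a bilinear multiplier \cite{GL2}. For three functions, a half-space gives a trilinear Hilbert transform, for which a first bound was obtained in \cite{O2}, and certain wedges give unbounded operators \cite{MTT}. We show that a curved boundary without edges can also be an obstruction on the line.

\begin{thm}\label{thm:cone}
Let $\phi$ be a non constant real polynomial. Let $D$ be the set $\{\xi\in\R^3:\xi_1^2-\xi_2^2>\phi(\xi_3)\}$, or its intersection with $\{\xi_1>0\}$. Then $T_{{\bf 1}_D}$ is unbounded from $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^{r,\infty}$ for all exponents. The same holds for the $k$-linear multiplier of the cone $\{\xi_1>(\xi_2^2+\dots+\xi_k^2)^{1/2}\}$, for every $k\ge3$.
\end{thm}

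\mb The choices $\phi(t)=t^2$, $t^2\pm1$ and $t$ give the light cone, the two hyperboloids and the hyperbolic paraboloid.

\mb The proofs superpose many frequency translates of functions with almost disjoint supports. This way of reaching a vector-valued model goes back to the lemma of Y.~Meyer used in \cite{F}. The supports are organized in a binary tree, as in \cite{K} and in the classical divergent rearrangements of Haar series. A related unboundedness phenomenon, for maximal dilations of linear multipliers, was found in \cite{CGHS}. Besides standard probability, we use only Carleson's theorem, the Lacey--Thiele bound quoted above, and the fact that Brownian paths have infinite $2$-variation.

\mb Section \ref{s1} replaces Theorem \ref{thm:main} by a statement on exponential sums. Section \ref{s2} proves that statement, using one model for the slope $1$ and another for the slopes $0$ and $\infty$. Section \ref{s3} derives Theorems \ref{thm:smooth} and \ref{thm:cone} from the first model.

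\section{Reduction to exponential sums.}\label{s1}

Let $B_\beta$ be the bilinear multiplier with symbol $\sgn(\xi+\beta\eta)$, so that $H_\beta=-i\pi B_\beta$. For a set $\Sigma$ of slopes, put $B_\Sigma(f,g):=\sup_{\beta\in\Sigma}|B_\beta(f,g)|$.

\mb An \emph{exponential sum} is a finite sum $P=\sum_\xi\widehat P(\xi)e(\xi x)$ with real frequencies. We set $\|P\|_{\mathcal A}:=\sum|\widehat P(\xi)|$, and we let multipliers act on such sums term by term. Fix a smooth function $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For an interval $I$ with center $c_I$, put $\chi_I(x):=\chi((x-c_I)/|I|)$.

\begin{lem}\label{lem:loc}
Let $|m|\le1$ and let $P_1,\dots,P_k$ be exponential sums. Assume that $m$ is constant on $\xi+[-a,a]^k$ whenever each $\xi_j$ is a frequency of $P_j$. Then, for $x\in I$,
$$\big|T_m(\chi_IP_1,\dots,\chi_IP_k)(x)-T_m(P_1,\dots,P_k)(x)\big|\le\frac{C_k}{a|I|}\prod_j\|P_j\|_{\mathcal A}.$$
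\end{lem}

\dem We may assume that $P_j=e(\xi_j\cdot)$. The first term is then
$$e\Big(x\sum\xi_j\Big)\int m(\xi+\zeta)\prod_j\widehat{\chi_I}(\zeta_j)e(x\zeta_j)\,d\zeta .$$
Replacing $m(\xi+\zeta)$ by $m(\xi)$ gives the second term, because $\chi_I(x)=1$. The error is at most $2\int_{|\zeta|_\infty>a}\prod|\widehat{\chi_I}(\zeta_j)|\,d\zeta\le C_k(a|I|)^{-1}$.
\findem

\mb The symbol of $B_\beta$ is homogeneous. For this operator, replacing $P_j$ by $P_j(M\cdot)$ therefore multiplies $a$ by $M$ and leaves $\|P_j\|_{\mathcal A}$ unchanged.

\begin{df}
A set $\Sigma$ of slopes is \emph{divergent} if, for all $\Lambda,\delta>0$, there are exponential sums $P_1,P_2$ bounded by $1$, a finite set $\Sigma'\subset\Sigma$ and a measurable $1$-periodic set $E$, such that
\begin{itemize}
\item $\xi+\beta\eta\ne0$ for all $\beta\in\Sigma'$ and all frequencies $\xi$ of $P_1$ and $\eta$ of $P_2$,
\item $|E\cap[0,1]|\ge1-\delta$, and $B_{\Sigma'}(P_1,P_2)\ge\Lambda$ on $E$.
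\end{itemize}
\end{df}

\mb Take such data with $\delta\le1/2$, and let $|I|$ be a large integer. By Lemma \ref{lem:loc}, $B_{\Sigma'}(\chi_IP_1,\chi_IP_2)\ge\Lambda-1$ on half of $I$. Since $|\chi_IP_j|\le{\bf 1}_{2I}$,
\begin{equation}\label{norm}
\|B_{\Sigma'}\|_{L^p\times L^q\to L^{r,\infty}}\ge4^{-1/r}(\Lambda-1).
\end{equation}
A category argument gives the pointwise statement.

\begin{prop}\label{prop:baire}
Let $\Sigma\subset\R\setminus\{0,1\}$ be countable and divergent. The pairs $(f,g)$ with $B_\Sigma(f,g)=\infty$ almost everywhere form a dense $G_\delta$ subset of $X\times X$.
\end{prop}

\dem For an integer $R\ge1$, let $Z_R$ be the set of pairs such that $B_\Sigma(f,g)\le R$ on a subset of $I:=[-R,R]$ of measure at least $1/R$. The set in the statement is the complement of $\bigcup_RZ_R$.

Each $Z_R$ is closed. Indeed, each $B_\beta$ is continuous from $X\times X$ to $L^{3/2}$ by \cite{LT1}. Along a subsequence of a convergent sequence in $Z_R$, the transforms thus converge almost everywhere for all $\beta\in\Sigma$. The upper limit of the corresponding subsets of $I$ has measure at least $1/R$, and it serves for the limit pair.

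We now show that $Z_R$ has empty interior. Fix Schwartz functions $f_0,g_0$ and $0<\alpha\le1$, and consider
$$f:=\alpha\chi_IP_1(M\cdot),\qquad g:=\alpha\chi_IP_2(M\cdot),\qquad|P_1|,|P_2|\le1.$$
These functions have norm at most $\alpha(1+4R)$ in $X$. Let ${\mathcal C}h(x):=\sup_{a<b}|\int_a^b\widehat h(\xi)e(x\xi)d\xi|$, which is bounded on $L^2$ by Carleson's theorem \cite{C}. Integrating first in the frequency of $h$ gives
$$B_\Sigma(f_0,h)\le2\|\widehat{f_0}\|_1\,{\mathcal C}h,\qquad B_\Sigma(h,g_0)\le2\|\widehat{g_0}\|_1\,{\mathcal C}h.$$
Hence $Y:=B_\Sigma(f_0,g_0+g)+B_\Sigma(f,g_0)$ has $L^2$ norm at most a constant $K_0$ which depends only on $f_0,g_0,R$. In particular $Y\le2K_0\sqrt R$ outside a set of measure $1/(4R)$.

Choose $P_1,P_2$ by divergence, with $\delta=1/(8R^2)$ and $\alpha^2(\Lambda-1)>R+2K_0\sqrt R$. Let $M$ be a large integer. By Lemma \ref{lem:loc}, $B_\Sigma(f,g)\ge\alpha^2(\Lambda-1)$ on $I$, outside a set of measure $2R\delta=1/(4R)$. Since $B_\Sigma(f_0+f,g_0+g)\ge B_\Sigma(f,g)-Y$, the pair $(f_0+f,g_0+g)$ is not in $Z_R$. Schwartz functions are dense in $X$ and $\alpha$ is arbitrary, so Baire's theorem concludes the proof.
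\findem

\mb Apart from the rate $\log N$, which will come from (\ref{norm}), Theorem \ref{thm:main} is now a consequence of the next statement.

\begin{thm}\label{thm:div}
Under (a) or (b), the set $\{\beta_k\}$ is divergent.
\end{thm}

\section{Construction of the model sums.}\label{s2}

Near the slope $1$, the operator $B_\beta$ will act on our functions as a sum of Dirichlet projections. The cutoff of each projection is a product of two numbers, one chosen with the input and the other with the slope. We first arrange these numbers along a tree.

\subsection{Separated families of slopes.}

Fix an integer $n\ge20$. Let $\psi_0$ be the Fej\'er mean of degree $d$ of the $1$-periodic extension of ${\bf 1}_{[0,1/2)}$, and let $\psi_1:=1-\psi_0=\psi_0(\cdot+\frac12)$. Both functions take values in $[0,1]$ and have mean $1/2$. Their squares have the same mean $\gamma$, and Parseval's identity gives $\frac12-\gamma=O(d^{-1}\log d)$. We fix $d=O(n^3)$ such that $2\gamma\ge1-n^{-2}$. Then
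\begin{equation}\label{gamma}
1-\tfrac1n\le(2\gamma)^n\le1 .
\end{equation}
We also put $A:=100d$.

\mb Order the set of words $W:=\{0,1\}^n$ lexicographically, and let $|\nu|$ be the number of ones in $\nu$. We write $\mu<_i\nu$ if $\mu$ and $\nu$ have the same first $i-1$ letters, $\mu_i=0$ and $\nu_i=1$. Given positive numbers $(\eps_\mu)_{\mu\in W}$, let $\Delta_l(\mu)$ be the ratio of the largest to the smallest $\eps_{\mu'}$, among the words $\mu'$ which have the same first $l$ letters as $\mu$.

\begin{df}
The family $(\eps_\mu)$ is \emph{separated} if
\begin{equation}\label{sep}
\frac{\eps_\mu}{\eps_\nu}\ge(2A)^{n+1}\prod_{l=i}^{n-1}\Delta_l(\mu)\qquad\text{whenever }\mu<_i\nu .
\end{equation}
\end{df}

\mb Such a family is decreasing. The condition only involves ratios, so it is unchanged when all the $\eps_\mu$ are multiplied by the same constant.

\begin{lem}\label{lem:sep}
Every set of positive numbers with infimum $0$ contains a separated family. So does the set $\{2^{-k}:1\le k\le C6^n\}$, where $C$ is absolute.
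\end{lem}

\dem The right side of (\ref{sep}) only involves words smaller than $\nu$. For the first claim, we can therefore choose the $\eps_\nu$ in lexicographic order, each one small enough.

For the second, take $\eps_\mu:=2^{-1-k(\mu)}$, where $k(\mu):=h\sum_i\mu_i5^{n-i}$ and $h:=\lceil3(n+1)\log_2(2A)\rceil$. Then $\log_2\Delta_l(\mu)\le\frac h45^{n-l}$. If $\mu<_i\nu$, it follows that
$$k(\nu)-k(\mu)-\sum_{l=i}^{n-1}\log_2\Delta_l(\mu)\ge\Big(\frac34-\frac5{16}\Big)h5^{n-i}\ge\frac h3 ,$$
which is (\ref{sep}). Finally $h=O(n\log n)$, so $1+k(\mu)\le C6^n$.
\findem

\subsection{Estimates for a tree of Riesz products.}\label{ss:riesz}

Fix a separated family. For $\mu\in W$ define integers by
$$N_0(\mu):=1,\qquad N_i(\mu):=A\lceil\Delta_{i-1}(\mu)\rceil N_{i-1}(\mu)\quad(1\le i\le n),$$
and set
$$b_\mu(x):=\prod_{i=1}^n\psi_{\mu_i}(N_i(\mu)x),\qquad\lambda_\mu:=\frac{AN_n(\mu)}{\eps_\mu},\qquad\theta_{\nu\mu}:=\eps_\nu\lambda_\mu .$$
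The integer $N_i(\mu)$ depends only on the first $i-1$ letters of $\mu$. Summing over the letters from the last to the first, we get
\begin{equation}\label{unity}
b_\mu\ge0,\qquad\sum_\mu b_\mu=1 .
\end{equation}

\begin{lem}\label{lem:theta}
If $\nu\le\mu$, then $\theta_{\nu\mu}\ge AN_n(\mu)$. If $\mu<_i\nu$, then
$$AN_{i-1}(\mu)\le\theta_{\nu\mu}\le N_i(\mu)/A\qquad\text{and}\qquad\lambda_\nu\ge A^2\lambda_\mu .$$
\end{lem}

\dem We have $\theta_{\nu\mu}=AN_n(\mu)\eps_\nu/\eps_\mu$, which gives the first claim. Let $\mu<_i\nu$. Since $\eps_\mu/\eps_\nu\le\Delta_{i-1}(\mu)\le N_i(\mu)/N_{i-1}(\mu)$, the lower bound follows. The upper bound follows from (\ref{sep}) and
$$N_n(\mu)\le(2A)^{n-i}N_i(\mu)\prod_{l=i}^{n-1}\Delta_l(\mu).$$
Lastly $N_i(\mu)=N_i(\nu)$, so $\lambda_\nu/\lambda_\mu=\theta_{\nu\nu}/\theta_{\nu\mu}\ge A^2$.
\findem

\mb The sum of two frequencies of $b_\mu$ has the form $\sigma=\sum_lm_lN_l(\mu)$ with integers $|m_l|\le2d$. If $l$ is the largest index with $m_l\ne0$, then $N_l(\mu)/2\le|\sigma|\le4dN_l(\mu)$. By Lemma \ref{lem:theta}, the numbers $\theta_{\nu\mu}$ therefore fall in gaps: for every such $\sigma$ and every $\nu$,
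\begin{equation}\label{gap}
|\sigma|\le\theta_{\nu\mu}/25\qquad\text{or}\qquad|\sigma|\ge50\,\theta_{\nu\mu}.
\end{equation}
Let $S_\theta$ be the projection onto the frequencies $|\sigma|<\theta$. Expanding the product which defines $b_\mu^2$, we find
\begin{equation}\label{partial}
S_{\theta_{\nu\mu}}(b_\mu^2)(x)=\begin{cases}b_\mu(x)^2&\text{if }\nu\le\mu,\\ \gamma^{n-i+1}\prod_{l<i}\psi_{\nu_l}(N_l(\nu)x)^2&\text{if }\mu<_i\nu.\end{cases}
\end{equation}
The same expansion gives $\int_0^1b_\mu=2^{-n}$ and $\int_0^1b_\mu^2=\gamma^n$.

\mb Our first model sum is
$$\mathcal G_\nu:=\sum_{\mu\in W}S_{\theta_{\nu\mu}}(b_\mu^2).$$
Put $W':=\{\nu:|\nu|\ge n/4\}$, $E_\nu:=\{b_\nu\ge3/4\}$ and $E:=\bigcup_{\nu\in W'}E_\nu$. The sets $E_\nu$ are closed and $1$-periodic, and they are pairwise disjoint by (\ref{unity}).

\begin{prop}\label{prop:model}
We have $|E\cap[0,1]|\ge1-10/n$. For $\nu\in W'$, we have $\mathcal G_\nu\ge n/16$ on $E_\nu$.
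\end{prop}

\dem All the terms (\ref{partial}) are nonnegative. For each $i$ with $\nu_i=1$ there are $2^{n-i}$ words $\mu<_i\nu$, and together they contribute at least $\frac12(2\gamma)^{n-i+1}b_\nu^2$. By (\ref{gamma}),
$$\mathcal G_\nu\ge\tfrac12\big(1-\tfrac1n\big)|\nu|\,b_\nu^2 .$$
This is at least $n/16$ when $|\nu|\ge n/4$ and $b_\nu\ge3/4$.

Next, $\sum b_\nu^2\le\max b_\nu\le1$, and $\int_0^1(1-\sum b_\nu^2)\le1/n$ by (\ref{gamma}). So the part of $[0,1]$ which lies in no $E_\nu$ has measure at most $4/n$. Each $E_\nu\cap[0,1]$ has measure at most $\frac432^{-n}$. By Chebyshev's inequality for the binomial law, $W\setminus W'$ contains at most $\frac4n2^n$ words. Since $4+\frac{16}3<10$, the first claim follows.
\findem

\mb We now recognize $\mathcal G_\nu$ inside a bilinear Hilbert transform.

\begin{prop}\label{prop:one}
Assume that all $\eps_\mu\le1/2$. Let $\varsigma=\pm1$ and $\beta_\nu:=1+\varsigma\eps_\nu$, and define
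$$P_1:=\sum_\mu b_\mu\,e(-\varsigma\lambda_\mu\cdot),\qquad P_2:=\sum_\mu b_\mu\,e(\varsigma\lambda_\mu\cdot).$$
Then $|P_j|\le1$, and $|\xi+\beta_\nu\eta|\ge1$ for all $\nu$ and all frequencies $\xi$ of $P_1$ and $\eta$ of $P_2$. For $\nu\in W'$,
$$|B_{\beta_\nu}(P_1,P_2)|\ge\frac n{16}-1\quad\text{on }E_\nu .$$
\end{prop}

\dem The bound $|P_j|\le1$ follows from (\ref{unity}). Write $\xi=-\varsigma\lambda_\mu+s$ and $\eta=\varsigma\lambda_{\mu'}+s'$, where $s$ and $s'$ are frequencies of $b_\mu$ and $b_{\mu'}$. Note that $|s|\le2dN_n(\mu)\le\lambda_\mu/50$, and similarly for $s'$.

Suppose first that $\mu\ne\mu'$. One of $\lambda_\mu,\lambda_{\mu'}$ is at least $A^2$ times the other. So $|\xi+\beta_\nu\eta|\ge1$, and the sign of $\xi+\beta_\nu\eta$ depends only on $\mu,\mu'$. These terms contribute at most $\sum b_\mu b_{\mu'}\le1$ in modulus.

Suppose now that $\mu=\mu'$, and put $\sigma=s+s'$ and $\theta=\theta_{\nu\mu}\ge A$. Then
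$$\xi+\beta_\nu\eta=\sigma+\theta+\varsigma\eps_\nu s',\qquad|\eps_\nu s'|\le\theta/50 .$$
By (\ref{gap}), this number has modulus at least $\theta/2\ge1$, and its sign is
$$\sgn(\sigma+\theta)={\bf 1}_{|\sigma|<\theta}+\sgn(\sigma){\bf 1}_{|\sigma|>\theta}.$$
The two modulations cancel, so the contribution of $\mu$ is this linear multiplier applied to $b_\mu^2$. The second term of the multiplier is real and odd, hence it maps $b_\mu^2$ to a purely imaginary function. Thus $\re B_{\beta_\nu}(P_1,P_2)\ge\mathcal G_\nu-1$, and Proposition \ref{prop:model} applies.
\findem

\subsection{A shifted martingale paraproduct.}

Near the slope $0$, the model is a paraproduct in which the scales of the two functions are shifted with respect to each other. We choose the shift by a binary search, so as to recover the $2$-variation of the first function.

\mb Let $J\ge1$ and $k_0:=2\cdot8^{J+1}$. Let $z_1,\dots,z_J,w_1,\dots,w_{k_0}$ be independent random variables, uniform on the unit circle. We say that $(F,G)$ is \emph{adapted} if $F=\sum_jdF_j$ and $G=\sum_idG_i$ with
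$$dF_j=C_j(z_1,\dots,z_{j-1})\,z_j,\qquad dG_i=D_i(z,w_1,\dots,w_{i-1})\,w_i,$$
where the coefficients are bounded and measurable. Put $u_t:=-8^{J+1-t}$ for $0\le t\le J$, and $y_j:=2u_j$. The second model sum is
$$\Pi_k:=\sum_{i,j\,:\ y_j<i-k}dF_j\,dG_i,\qquad1\le k\le k_0 .$$

\begin{prop}\label{prop:para}
For all $\Lambda,\delta>0$ there are $J$ and an adapted pair of trigonometric polynomials, with $|F|,|G|\le1$, such that $\mathbb P(\max_k|\Pi_k|>\Lambda)>1-\delta$.
\end{prop}

\dem Fix $R\ge1$ with $R^{-2}<\delta/8$.

\smallskip\noindent{\it The function $F$.} Let $V_J$ be the $2$-variation of the walk $J^{-1/2}\sum_{j\le t}z_j$, that is, the supremum over all partitions of the $\ell^2$ norm of its increments. Then $V_J\to\infty$ in probability. Indeed, Brownian motion on $[0,1]$ has almost surely infinite $2$-variation (a theorem of P.~L\'evy, see \cite{Ta}), and the central limit theorem applies on each fixed dyadic grid.

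Let $F_t$ be this walk, stopped when its modulus first reaches $R$, and let $F:=F_J$. Then $|F_t|\le R+1$. By Kolmogorov's inequality, the walk is stopped with probability at most $R^{-2}$.

For each $z$, choose measurably $0\le s_1<t_1<s_2<t_2<\dots\le J$ so as to maximize
$$v:=\Big(\sum_l|c_l|^2\Big)^{1/2},\qquad c_l:=F_{t_l}-F_{s_l}.$$
Always $v>0$. Keeping every other interval of a partition shows that $v\ge V_J/\sqrt2$ when the walk is not stopped.

\smallskip\noindent{\it The function $G$.} Put $h_l:=u_{t_l}-u_{s_l}>0$, and define successively
$$i_l:=k_0+u_{s_l}-\sum_{l'<l}\kappa_{l'}h_{l'},\qquad\kappa_l:={\bf 1}_{\{\re w_{i_l}>0\}}.$$
Let $\tau_l:=t_l$ if $\kappa_l=1$, and $\tau_l:=s_l$ otherwise. Then $i_{l+1}-i_l=u_{s_{l+1}}-u_{\tau_l}>0$, and all the $i_l$ lie in $[1,k_0]$. Each index $i_l$ is determined by $z$ and by the variables $w_{i_{l'}}$ with $l'<l$. Hence, given $z$, the variables $w_{i_l}$ are independent and uniform.

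Let $G$ be the sum $\sum_lv^{-1}\overline{c_l}\,w_{i_l}$, stopped when its modulus first reaches $R$. The pair $(F,G)$ is adapted, $|G|\le R+1$, and $G$ is stopped with probability at most $R^{-2}$.

\smallskip\noindent{\it The shift.} Take $k:=k_0-\sum_l\kappa_lh_l\in[1,k_0]$. We have
$$i_l-k=u_{\tau_l}+\sum_{l'>l}\kappa_{l'}h_{l'} .$$
If the last sum is not empty, it lies between $0$ and $|u_{s_{l+1}}|\le|u_{\tau_l}|/8$. Consequently $y_j<i_l-k$ if and only if $j\le\tau_l$. When $G$ is not stopped, $\Pi_k$ therefore equals
$$Y:=\sum_l\frac{\overline{c_l}}{v}\,w_{i_l}F_{\tau_l}=\sum_l\frac{\overline{c_l}}{v}\,w_{i_l}(F_{s_l}+\kappa_lc_l).$$
Given $z$, the terms of $Y$ are independent, and the $l$-th one is bounded by $(R+1)|c_l|/v$. Since $\mathbb E(\re w_1)_+=1/\pi$, the conditional mean of $\re Y$ is $v/\pi$. Its conditional variance is at most $(R+1)^2$. Thus, with probability at least $1-3R^{-2}$,
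$$\max_k|\Pi_k|\ge\frac{V_J}{\pi\sqrt2}-R(R+1).$$
Divide $F$ and $G$ by $R+1$ and take $J$ large. We obtain $\max_k|\Pi_k|>2\Lambda$ with probability greater than $1-\delta/2$.

Finally, convolve $F$ and $G$ with a Fej\'er kernel in all the variables. This preserves adaptedness and the bounds $|F|,|G|\le1$. As the degree grows, each $dF_j$ and $dG_i$ converges in $L^2$, so each $\Pi_k$ converges in $L^1$. A large degree gives the result.
\findem

\subsection{Proof of Theorems \ref{thm:div} and \ref{thm:main}.}

\noindent{\bf Case (a).} Passing to a subsequence, we may assume that $\beta_k-1$ has a constant sign $\varsigma$ and modulus at most $1/2$. For each $n$, Lemma \ref{lem:sep} gives a separated family among the numbers $|\beta_k-1|$. Propositions \ref{prop:model} and \ref{prop:one} then give the data required for divergence, with $\Lambda=n/16-1$ and $\delta=10/n$.

For the slopes $1+2^{-k}$ with $k\le N$, the second part of Lemma \ref{lem:sep} allows $n\ge c\log N$. The announced rate follows from (\ref{norm}).

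\mb{\bf Case (b).} Since $B_\beta(f,g)=\sgn(\beta)B_{1/\beta}(g,f)$, we may assume that $\beta_k\to0$. The slopes have a constant sign $\varsigma$. There is $c>0$ such that, for all small $t>0$, some slope has its modulus in $[ct,t]$.

Take $F,G$ from Proposition \ref{prop:para}. For a large integer $Q$, let $P_1,P_2$ be the $1$-periodic functions obtained from $F,G$ by the substitution
$$z_j=e(Q^{k_0+y_j}x),\qquad w_i=e(-\varsigma Q^{k_0+i}x).$$
The exponents of $Q$ are distinct positive integers, and they increase along the list $z_1,\dots,z_J,w_1,\dots,w_{k_0}$. Each non trivial character of the torus therefore has mean zero in $x$ once $Q$ is large. So the law of $(z,w)$, for $x$ uniform in $[0,1]$, converges weakly to Haar measure. The set $\{\max_k|\Pi_k|>\Lambda\}$ is open. Hence, for large $Q$, its preimage $E$ satisfies $|E\cap[0,1]|>1-\delta$.

For large $Q$, the frequencies $\xi$ of $dF_j$ and $\eta$ of $dG_i$ satisfy
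$$\xi\in[\tfrac12,2]\,Q^{k_0+y_j},\qquad-\varsigma\eta\in[\tfrac12,2]\,Q^{k_0+i}.$$
For each $1\le k\le k_0$, pick a slope $\beta$ of our sequence with $|\beta|\in[c,1]\,Q^{-k-1/2}$. If $Q$ is large, $\xi+\beta\eta$ is positive when $y_j\ge i-k$ and negative when $y_j\le i-k-1$. Therefore
$$B_\beta(P_1,P_2)=P_1P_2-2\Pi_k .$$
On $E$, the maximum over these finitely many slopes is at least $2\Lambda-1$. This proves Theorem \ref{thm:div}. Theorem \ref{thm:main} follows by Proposition \ref{prop:baire} and (\ref{norm}).
\findem

\section{Further unbounded operators.}\label{s3}

\subsection{Proof of Theorem \ref{thm:smooth}.}

For each $n\ge20$, fix a separated family $(\eps_\mu)$ in $(0,1/2]$. We use the families $(\tau\eps_\mu)$ with $0<\tau\le1$. The functions $b_\mu$ and the sets $E_\nu$ do not depend on $\tau$. Let $P_1^\tau,P_2^\tau$ be the sums of Proposition \ref{prop:one} with $\varsigma=1$. Their norms $\|\cdot\|_{\mathcal A}$ are at most $\sum_\mu\|b_\mu\|_{\mathcal A}$, and Lemma \ref{lem:loc} applies to them with $a=1/3$, for every $\tau$.

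Let $I_n$ be the interval with center $2^{-n}$ and length $2^{-n-2}$. The doubled intervals $2I_n$ are disjoint. Choose $M_n$ such that $M_n|I_n|$ is a large integer, and put
$$f_n^\tau:=\chi_{I_n}P_1^\tau(M_n\cdot),\qquad g_n^\tau:=\chi_{I_n}P_2^\tau(M_n\cdot).$$
By the preceding remarks, $M_n$ can be chosen \emph{independently of $\tau$} so that, for $\nu\in W'$,
\begin{equation}\label{smooth}
|B_{1+\tau\eps_\nu}(f_n^\tau,g_n^\tau)(x)|\ge\frac n{16}-2\qquad\text{if }x\in I_n\text{ and }M_nx\in E_\nu .
\end{equation}
The sets $E_\nu$ are closed, periodic and disjoint. So there is a smooth $1$-periodic function $v_n$ equal to $\eps_\nu$ on each $E_\nu$. Only now do we choose $\tau_n\in(0,1]$, so small that the $n$-th term of
$$u(x):=1+\sum_{n\ge20}\tau_n\,\chi_{I_n}(x)\,v_n(M_nx)$$
has $C^{n+K}$ norm at most $2^{-n}\delta$. Then $u$ is smooth, $u-1$ is supported in $[0,1]$, and $\|u-1\|_{C^K}\le\delta$.

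Take $f=f_n^{\tau_n}$ and $g=g_n^{\tau_n}$. For $x\in I_n$, we have $f(x-t)=0$ unless $|t|\le2|I_n|$. If $n$ is large, the truncation at $t_0$ thus has no effect on $I_n$, and the operator equals $-i\pi B_{u(x)}(f,g)(x)$ there. By (\ref{smooth}) and Proposition \ref{prop:model}, its modulus is at least $\pi(n/16-2)$ on half of $I_n$. Since $|f|,|g|\le{\bf 1}_{2I_n}$, its norm is at least $4^{-1/r}\pi(n/16-2)$ for all large $n$.
\findem

\subsection{Proof of Theorem \ref{thm:cone}.}

Fix $n$ large, a separated family, and the objects of Subsection \ref{ss:riesz}. Let $\varsigma$ be the sign of the leading coefficient of $\phi$. For large $L$, choose $\omega_\nu>0$ such that $\phi(\omega_\nu)=2\varsigma L\eps_\nu$. As $L\to\infty$ we have $\omega_\nu\to\infty$, so that $\phi(\omega_\nu+s)=2\varsigma L\eps_\nu+o(L)$ for fixed $s$. Given signs $\rho_\nu=\pm1$, put
$$P_1:=\sum_\mu b_\mu\,e\Big(\frac{L}{\lambda_\mu}\cdot\Big),\qquad P_2:=\sum_\mu b_\mu\,e\Big(-\frac{L}{\lambda_\mu}\cdot\Big),\qquad P_3:=\sum_\nu\rho_\nu b_\nu\,e(\omega_\nu\cdot).$$
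These sums are bounded by $1$. Their frequencies have the form
$$\xi_1=\frac L{\lambda_\mu}+s,\qquad\xi_2=-\frac L{\lambda_{\mu'}}+s',\qquad\xi_3=\omega_\nu+s'',$$
where $s,s',s''$ range over finite sets independent of $L$. In particular $\xi_1>0$ for large $L$. Put $\Phi:=\xi_1^2-\xi_2^2-\phi(\xi_3)$.

If $\mu\ne\mu'$, then $L^{-2}\Phi\to\lambda_\mu^{-2}-\lambda_{\mu'}^{-2}\ne0$. For large $L$, the symbol thus depends only on $\mu,\mu'$. These terms contribute at most $\sum b_\mu b_{\mu'}b_\nu\le1$ in modulus.

If $\mu=\mu'$ and $\sigma=s+s'$, then $\xi_1^2-\xi_2^2=\sigma(2L/\lambda_\mu+s-s')$. Therefore
$$\frac{\lambda_\mu}{2L}\,\Phi\longrightarrow\sigma-\varsigma\theta_{\nu\mu},$$
and this limit is not zero, by (\ref{gap}). For large $L$ the symbol equals ${\bf 1}_{\sigma>\varsigma\theta_{\nu\mu}}$, whose even part in $\sigma$ is $\frac12(1-\varsigma{\bf 1}_{|\sigma|<\theta_{\nu\mu}})$.

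Fix $L$ large. Then no triple of frequencies lies on $\partial D$, and
$$\Big|T_{{\bf 1}_D}(P_1,P_2,P_3)-\sum_\nu\rho_\nu b_\nu\,e(\omega_\nu\cdot)\,Y_\nu\Big|\le1,$$
where the functions $Y_\nu$ do not depend on the signs and satisfy
$$\re Y_\nu=\frac12\Big(\sum_\mu b_\mu^2-\varsigma\,\mathcal G_\nu\Big).$$
Let $\nu\in W'$ and $x\in E_\nu$. By Proposition \ref{prop:model}, the term of index $\nu$ has modulus at least $\frac38(\frac n{16}-1)$ at $x$. Since $\max(|a+b|,|a-b|)\ge|b|$, the whole sum is at least as large for at least half of the choices of signs.

Let $|I|$ be an integer so large that the error in Lemma \ref{lem:loc} is at most $1$ for all choices of signs. By Fubini's theorem, there is one choice for which
$$|T_{{\bf 1}_D}(\chi_IP_1,\chi_IP_2,\chi_IP_3)|\ge\frac38\Big(\frac n{16}-1\Big)-2$$
on a subset of $I$ of measure at least $\frac12(1-\frac{10}n)|I|$. The three inputs are bounded by ${\bf 1}_{2I}$. Letting $n\to\infty$ rules out every weak type estimate.

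For the cone of $\R^k$, take $\phi(t)=t^2$ and $P_4=\dots=P_k=1$. The frequencies again avoid the boundary, and the argument is unchanged.
\findem

\mb We close with what this method leaves open. It says nothing about a variable slope which stays in a compact subset of $\R\setminus\{0,1\}$. We do not know whether the condition on the ratios can be removed from (b). Lastly, the proof of Theorem \ref{thm:cone} uses the fact that the light cone is tangent to the plane $\xi_1+\xi_2=0$ along a whole ray. It does not decide whether circular cones of other apertures, or the ball of $\R^3$, are trilinear multipliers on the line.

\end{document}
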